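\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,bm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Qin}{Q^\hbar_{\mathrm{in}}}
\newcommand{\hin}{h_{\mathrm{in}}}
\newcommand{\Fin}{F_{\mathrm{in}}}

\title[A short proof of the uniform-in-time semiclassical limit]{A short proof of the uniform-in-time semiclassical limit from Hartree to Vlasov at positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

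\begin{abstract}
Smith proved that, near a Penrose-stable homogeneous state in three dimensions, the Hartree dynamics converges to the Vlasov dynamics uniformly in time, scattering profiles included. Her argument relies on a separate uniform-in-$\hbar$ Landau damping theorem and on a local Cauchy theory for the Vlasov equation. A short proof is given here that assumes neither. The damping follows from a bootstrap on two norms, both pointwise in time, and the Vlasov solution is obtained as the limit of a Cauchy family. The convergence rate improves from $(\ln\hbar^{-1})^{-1/3}$ to $(\ln\hbar^{-1})^{-3/2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Hartree and Vlasov equations}
Fix a real interaction kernel $K\in L^1(\R^3)$ and a real velocity distribution $\mu\in L^1(\R^3)$. The operator $\gamma^\hbar_\mu:=(2\pi\hbar)^3\mu(-i\hbar\nabla)$ is a steady state of the Hartree equation, and $\mu(\xi)$ is a steady state of the Vlasov equation. When $\mu$ is non-negative and non-zero, each describes an infinite gas of constant positive density. Their perturbations obey
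\begin{align}
i\hbar\p_tQ^\hbar&=\bigl[-\tfrac{\hbar^2}{2}\Delta,Q^\hbar\bigr]+\bigl[K*\rho_{Q^\hbar},Q^\hbar+\gamma^\hbar_\mu\bigr], & Q^\hbar(0)&=\Qin,\label{NH}\\
\p_th&=-\xi\cdot\nabla_xh+\nabla(K*\rho_h)\cdot\nabla_\xi(h+\mu), & h(0)&=\hin,\label{NV}
\end{align}
where $Q^\hbar(t)$ is a self-adjoint operator on $L^2(\R^3)$, $h(t)$ is a real function of $(x,\xi)\in\R^3\times\R^3$, and the densities are $\rho_Q(x)=Q(x,x)$ and $\rho_h(x)=\int h(x,\xi)\,d\xi$. Smith~\cite{Smith26} showed that small solutions of~\eqref{NH} approximate those of~\eqref{NV} as $\hbar\to0$, uniformly for $t\in[0,\infty]$. This paper proves that result from first principles.

\subsection{Phase-space formulation}
Write $\jb{y}=(1+|y|^2)^{1/2}$ and $\widehat f(k,\eta)=\iint e^{-ik\cdot x-i\eta\cdot\xi}f\,dx\,d\xi$, with the same convention for functions of $x$ or $\xi$ alone. The weighted Sobolev norms and the Wigner transform are
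\[
\norm{f}_{H^s_m}^2:=\sum_{|\alpha|\le m}\norm{\jb{\nabla}^s(\xi^\alpha f)}_{L^2}^2,
\qquad
W^\hbar[Q](x,\xi):=(2\pi\hbar)^{-3}\int e^{-i\xi\cdot y/\hbar}Q(x+\tfrac y2,x-\tfrac y2)\,dy,
\]
where $\nabla$ acts on all variables of $f$. Operators are measured by $\norm{Q}_{\mathcal H^s_m}:=\norm{W^\hbar[Q]}_{H^s_m}$, so that $W^\hbar$ is an isometry of $\mathcal H^s_m$ onto $H^s_m$. It sends self-adjoint operators to real functions, and it sends $\bm xQ:=\frac12(xQ+Qx)$ to $xW^\hbar[Q]$.

The two solutions are compared after removing the free motion, that is, through their \emph{profiles}
\[
g(t,z,\xi):=h(t,z+t\xi,\xi),\qquad g^\hbar(t):=W^\hbar[P^\hbar(t)],\quad\text{where }P^\hbar(t):=e^{-i\frac\hbar2t\Delta}Q^\hbar(t)e^{i\frac\hbar2t\Delta}.
\]
An exponent $\sigma>5/2$ is fixed throughout. A \emph{solution} is a distributional solution whose profile is real and continuous in time with values in $H^\sigma_2$.

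\subsection{Interaction kernel and stability}
Set $[K]_j:=\sup_k\jb{k}^j|\widehat K(k)|$. The screened Coulomb kernel has $[K]_2<\infty$. Following~\cite{Smith24,Smith26}, the pair $(K,\mu)$ satisfies the \emph{uniform Penrose condition} with constants $\kappa>0$ and $\delta\in(0,1]$ if
\begin{equation}\label{Penrose}
\Bigl|1+\frac2\hbar\widehat K(k)\int_0^\infty e^{-\lambda t}\sin\bigl(\tfrac12\hbar t|k|^2\bigr)\widehat\mu(tk)\,dt\Bigr|\ge\kappa
\qquad\text{for all }\hbar\in(0,\delta],\ \operatorname{Re}\lambda\ge0,\ k\in\R^3.
\end{equation}

\subsection{Main results}
The first statement concerns bounded time intervals and needs no stability assumption.

\begin{theorem}[Finite-time convergence]\label{thmfinite}
Let $\mu\in H^{\sigma+3}_2$, $\hbar\in(0,1]$ and $T>0$. Let $g$ and $g^\hbar$ be the profiles of solutions of~\eqref{NV} and~\eqref{NH} on $[0,T]$. Suppose that either
\begin{enumerate}[label=(\alph*)]
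\item $[K]_1<\infty$ and $\norm{g}_{C([0,T];H^\sigma_2)}+\norm{g^\hbar}_{C([0,T];H^{\sigma+3}_2)}\le M_T$, or
\item $[K]_2<\infty$ and $\norm{g}_{C([0,T];H^{\sigma+3}_2)}+\norm{g^\hbar}_{C([0,T];H^{\sigma}_2)}\le M_T$.
\end{enumerate}
Then, for some $c=c(\sigma,K)$ and all $t\in[0,T]$,
\[
\norm{g(t)-g^\hbar(t)}_{H^\sigma_2}\le e^{cT(\norm{\mu}_{H^{\sigma+1}_2}+M_T)}\Bigl(\norm{\hin-W^\hbar[\Qin]}_{H^\sigma_2}+c\hbar^2M_T\bigl(\norm{\mu}_{H^{\sigma+3}_2}+TM_T\bigr)\Bigr).
\]
\end{theorem}

The second statement is the main one.

\begin{theorem}[Uniform-in-time convergence]\label{thmuniform}
Set $\sigma_0:=\sigma+7$ and $\overline\sigma:=\sigma+9$. Suppose that $[K]_2<\infty$, $\mu\in H^{\overline\sigma}_2$, and~\eqref{Penrose} holds. There is $\ep_0=\ep_0(\sigma,\mu,K,\kappa)>0$ with the following property. Let $\hin\in H^\sigma_2$, and let $\Qin$ be self-adjoint operators such that, for some $p,C_0>0$ and all $\hbar\in(0,\delta]$,
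\begin{equation}\label{data}
\sum_{|\alpha|\le2}\norm{\bm x^\alpha\Qin}_{\mathcal H^{\sigma_0}_2}\le\ep_0,
\qquad
\norm{W^\hbar[\Qin]-\hin}_{H^\sigma_2}\le C_0\hbar^p.
\end{equation}
Then~\eqref{NH} and~\eqref{NV} have unique global solutions. As $t\to\infty$, $g(t)$ converges in $H^\sigma_2$ to some $h_\infty=:g(\infty)$, and $P^\hbar(t)$ converges in $\mathcal H^\sigma_2$ to some $Q^\hbar_\infty=:P^\hbar(\infty)$. Moreover, for some $C_\infty=C_\infty(\sigma,\mu,K,\kappa,C_0,p)$,
\begin{equation}\label{rate}
\norm{W^\hbar[P^\hbar(t)]-g(t)}_{H^\sigma_2}\le C_\infty\Bigl(1+\ln\frac1\hbar\Bigr)^{-3/2}
\qquad\text{for all }t\in[0,\infty],\ \hbar\in(0,\delta].
\end{equation}
\end{theorem}

\begin{remark}
These statements imply both main theorems of~\cite{Smith26}. The finite-time bound there has $T\jb{T}M_T$ in place of $TM_T$. The uniform bound there has exponent $-1/3$, leaves $\sigma_0$ and $\overline\sigma$ unspecified, and assumes $0\le\mu\in H^{\overline\sigma}_4$. The rate~\eqref{rate} is not claimed to be sharp.
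\end{remark}

\subsection{Existing results}\label{existing}
\subsubsection{Large-time dynamics}
Nonlinear Landau damping on the torus is due to Mouhot and Villani~\cite{MV}. On $\R^3$ with screened interactions, Bedrossian, Masmoudi and Mouhot~\cite{BMM} proved it in Sobolev regularity by a bootstrap on five norms, two of them integrated in time. Han-Kwan, Nguyen and Rousset~\cite{HNR} gave a second proof using characteristics. For the Hartree equation, You~\cite{You} proved phase mixing at fixed $\hbar$, where the commutator loses no derivative. Smith~\cite{Smith24} extended the method of~\cite{BMM} to obtain bounds uniform in $\hbar$.

Section~\ref{mixing} takes its general plan from~\cite{BMM,Smith24}: a Volterra equation for the density, a top-order energy that is allowed to grow, a pointwise Fourier bound at low order, and Schur's test for the plasma echoes. Pointwise bounds on the Volterra resolvent, as in Lemma~\ref{resolvent}, are used in~\cite{HNR,GNR}. The Jacobian in Lemma~\ref{convolution}(ii) is a Fourier form of the dispersion estimate of Bardos and Degond~\cite{BD}.

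\subsubsection{Semiclassical convergence}
Weak convergence of Wigner transforms goes back to Lions and Paul~\cite{LP}, among others. At positive density it was proved by Lewin and Sabin~\cite{LS}, who also used it to construct Vlasov solutions. Near vacuum, Hadama and Hong~\cite{HH} recently obtained a uniform-in-time $L^2$ comparison with remainder $O(\hbar^2)$. The linearised Coulomb problem at positive density is treated in~\cite{BGLN}.

The closest work is~\cite{Smith26}. It imports the theorem of~\cite{Smith24}, solves the Vlasov equation locally, compares the classical and quantum Penrose conditions, and transfers the quantum bounds through an auxiliary family of quantised data. Two of its ideas are kept here: the Gr\"onwall comparison of Section~\ref{finite}, with its energy cancellation, and the choice of an $\hbar$-dependent time horizon in Section~\ref{uniform}.

\subsection{Outline of proof}
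Section~\ref{frame} writes both models as one equation with a parameter $\hbar\in[0,1]$. Section~\ref{estimates} proves the basic estimates, and Section~\ref{finite} compares solutions for \emph{any two} values of the parameter. Section~\ref{mixing} proves scattering for $\hbar>0$ with uniform constants, and Section~\ref{uniform} concludes.

There are two simplifications. First, the convolution in the nonlinearity is itself dispersive (Lemma~\ref{convolution}). This gains a factor $\jb{t}^{-3/2}$ in every product estimate, and it bounds the density at each time by an energy without velocity weights. The bootstrap then closes with two norms, with no time-integrated norm and no trace theorem along lines.

Second, only the Hartree equation is ever solved. For $\hbar>0$ it is an ordinary differential equation in a Banach space. Its solutions form a Cauchy family as $\hbar\to0$, uniformly on $[0,\infty]$, and this yields at once the Vlasov solution, its scattering profile and the rate. No result from the works above is assumed.

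\section{Moving-frame formulation}\label{frame}

For $\zeta=(k,\eta)\in\R^6$ and $\ell\in\R^3$, write
\[
\ell_t:=(\ell,t\ell)\in\R^6,\qquad v:=\eta-tk.
\]
The vector $v$ is unchanged when $\zeta$ is replaced by $\zeta-\ell_t$. A symbol $b(\ell,v)$ defines, at each time $t$, a function and an operator:
\[
L[b](\zeta):=-b(k,v)\widehat\mu(v),\qquad
N[b]G(\zeta):=-(2\pi)^{-3}\int_{\R^3}b(\ell,v)G(\zeta-\ell_t)\,d\ell.
\]
The relevant symbols are built from
\[
S_\hbar(\ell,v):=\frac2\hbar\sin\Bigl(\frac\hbar2\,\ell\cdot v\Bigr)\quad(\hbar>0),\qquad S_0(\ell,v):=\ell\cdot v.
\]

\begin{lemma}[A common equation]
Let $F=\widehat{g^\hbar}$ if $\hbar>0$ and $F=\widehat g$ if $\hbar=0$. Then~\eqref{NH} and~\eqref{NV}, respectively, are equivalent to
\begin{equation}\label{main}
\p_tF=L[\phi S_\hbar]+N[\phi S_\hbar]F,\qquad \phi(t,\ell):=\widehat K(\ell)\rho(t,\ell),\qquad\rho(t,\ell):=F(t,\ell_t).
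\end{equation}
\end{lemma}

\begin{proof}
Let $V$ be the mean-field potential. For $\hbar>0$, the Fourier transform of $W^\hbar[Q^\hbar]$ in $\xi$ is $u(t,x,\eta)=Q^\hbar(t,x-\frac\hbar2\eta,x+\frac\hbar2\eta)$. In these variables the kernel of $\gamma_\mu^\hbar$ is $\widehat\mu(\eta)$ and the kinetic commutator is $\hbar\nabla_x\cdot\nabla_\eta$, so~\eqref{NH} reads
\[
\p_tu+i\nabla_x\cdot\nabla_\eta u=\frac{V(x-\frac\hbar2\eta)-V(x+\frac\hbar2\eta)}{i\hbar}\,\bigl(u+\widehat\mu(\eta)\bigr).
\]
For $\hbar=0$, the Fourier transform $u$ of $h$ in $\xi$ solves the same equation with the quotient replaced by $i\eta\cdot\nabla V(x)$. In both cases this coefficient is $-(2\pi)^{-3}\int\widehat V(\ell)S_\hbar(\ell,\eta)e^{i\ell\cdot x}\,d\ell$ and the density is $u(t,x,0)$. Transforming in $x$ gives $\widehat V(k)=\widehat K(k)\widehat u(t,k,0)$ and
\[
(\p_t-k\cdot\nabla_\eta)\widehat u=-\widehat V(k)S_\hbar(k,\eta)\widehat\mu(\eta)-(2\pi)^{-3}\int\widehat V(\ell)S_\hbar(\ell,\eta)\widehat u(t,k-\ell,\eta)\,d\ell.
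\]
Taking $V=0$ shows that both free flows act by $\widehat u(k,\eta)\mapsto\widehat u(k,\eta+tk)$. Hence $F(t,k,\eta)=\widehat u(t,k,\eta-tk)$, and substitution gives~\eqref{main}.
\end{proof}

A function $G$ is \emph{Hermitian} if $G(-\,\cdot)=\overline G$. Solutions $F$ of~\eqref{main} are always taken Hermitian, since the profiles are real. Then $\phi$ and the right-hand side of~\eqref{main} are Hermitian too.

Three bounds on the symbol are needed. For $\hbar,\hbar'\in[0,1]$ and $|\beta|\le2$,
\begin{align}
|\p_v^\beta S_\hbar|&\le2\hbar^{-1}\jb{\ell}^2\quad(\hbar>0),\label{S0}\\
|S_\hbar|\le|\ell||v|,\qquad|\p_v^\beta S_\hbar|&\le|\ell|\jb{\hbar\ell}\quad(\beta\ne0),\label{S1}\\
|\p_v^\beta(S_\hbar-S_{\hbar'})|&\le|\hbar^2-\hbar'^2|\,|\ell|^3\jb{v}^3.\label{S3}
\end{align}
The first two are immediate. For the third, the function $2\hbar^{-1}\sin(\hbar\theta/2)=\int_0^\theta\cos(\hbar y/2)\,dy$ has derivative $\p_\hbar\p_\theta^j$ bounded by $\hbar|\theta|^{3-j}$ for $j=0,1,2$. Integrate in $\hbar$ and put $\theta=\ell\cdot v$.

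\section{Dispersive and energy estimates}\label{estimates}

\subsection{Fourier--Sobolev preliminaries}
For $G$ on $\R^6$ and $E$ on $\R^3$, set
\[
\norm{G}_{s,m}^2:=(2\pi)^{-6}\sum_{|\alpha|\le m}\norm{\jb{\zeta}^s\p_\eta^\alpha G}_{L^2}^2,\qquad
\norm{G}_{L^\infty_s}:=\sup_\zeta\jb{\zeta}^s|G(\zeta)|,\qquad
\norm{E}_{Y^s_t}:=\norm{\jb{\ell_t}^sE}_{L^2}.
\]
The first norm defines a space $Z^s_m$, and $\norm{\widehat f\,}_{s,m}=\norm{f}_{H^s_m}$. Implicit constants never depend on time or on $\hbar$. In this section they depend only on the exponents.

The following facts are used repeatedly. For all $\zeta$ and $\ell$,
\begin{gather}
|\ell_t|=\jb{t}|\ell|,\qquad|v|\le\jb{t}|\zeta-\ell_t|,\qquad\jb{\zeta}\lesssim\jb{k_t}\jb{v},\label{geometry}\\
\int_{\R^3}\jb{\zeta-\ell_t}^{-a}\,d\ell\lesssim\jb{t}^{-3}\quad(a>3),\label{volume}\\
\norm{G(k_t)}_{Y^s_t}\le\Bigl\lVert\sup_\eta\jb{\zeta}^s|G|\Bigr\rVert_{L^2_k}\lesssim\norm{G}_{s,2}.\label{trace}
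\end{gather}
Indeed, \eqref{geometry} follows from $v=(\eta-t\ell)-t(k-\ell)$ and $\zeta=k_t+(0,v)$. For~\eqref{volume}, let $\ell^*_t$ be the orthogonal projection of $\zeta$ onto the subspace $\{\ell_t:\ell\in\R^3\}$, so that $|\zeta-\ell_t|\ge\jb{t}|\ell-\ell^*|$. Finally, \eqref{trace} is the embedding $H^2(\R^3)\subset L^\infty$ in $\eta$.

\begin{lemma}[Dispersive convolution estimates]\label{convolution}
Define $(E*_tG)(\zeta):=\int|E(\ell)||G(\zeta-\ell_t)|\,d\ell$.
\begin{enumerate}[label=(\roman*)]
\item For $a>3/2$,
\[
\norm{E*_tG}_{L^2}\lesssim\jb{t}^{-3/2}\min\bigl\{\norm{E}_{Y^a_t}\norm{G}_{L^2},\ \norm{E}_{L^2}\norm{G}_{a,0}\bigr\}.
\]
\item For $0\le\tau<t$,
\[
\norm{(E*_\tau G)(k_t)}_{L^2_k}\lesssim\norm{E}_{L^2}\min\bigl\{(t-\tau)^{-3/2}\norm{G}_{L^2},\ \jb{t}^{-3/2}\jb{\tau}^{-3/2}\norm{G}_{L^\infty_4}\bigr\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Cauchy--Schwarz in $\ell$ against $\jb{\ell_t}^{-a}$ for the first bound, or against $\jb{\zeta-\ell_t}^{-a}$ for the second. Use~\eqref{volume} and integrate the square in $\zeta$.

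(ii) Consider the operator on $L^2(\R^3)$ with kernel $|G(k_t-\ell_\tau)|$. The map $(k,\ell)\mapsto k_t-\ell_\tau=(k-\ell,tk-\tau\ell)$ has Jacobian $(t-\tau)^3$, so the Hilbert--Schmidt norm of the operator is $(t-\tau)^{-3/2}\norm{G}_{L^2}$. By~\eqref{volume}, the integrals of the kernel in $k$ and in $\ell$ are $\lesssim\jb{t}^{-3}\norm{G}_{L^\infty_4}$ and $\lesssim\jb{\tau}^{-3}\norm{G}_{L^\infty_4}$, respectively. Schur's test gives the second bound.
\end{proof}

\subsection{Estimates for the linear and nonlinear operators}
The next lemma is applied with $j=0$, $1$ and $3$, corresponding to~\eqref{S0}, \eqref{S1} and~\eqref{S3}.

\begin{lemma}[Product estimates]\label{product}
Let $s\ge a>3/2$, $j\ge0$ and $m\in\{0,2\}$. If $|\p_v^\beta b(\ell,v)|\le E(\ell)\jb{v}^j$ for $|\beta|\le m$, then
\begin{align*}
\norm{L[b]}_{s,m}&\lesssim\norm{E}_{Y^s_t}\norm{\mu}_{H^{s+j}_m},\\
\norm{N[b]G}_{s,m}&\lesssim\jb{t}^{j-3/2}\bigl(\norm{E}_{Y^s_t}\norm{G}_{a+j,m}+\norm{E}_{Y^a_t}\norm{G}_{s+j,m}\bigr).
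\end{align*}
\end{lemma}

\begin{proof}
The Leibniz rule reduces both bounds to $m=0$. For $L$, use $\jb{\zeta}\lesssim\jb{k_t}\jb{v}$ and integrate in $(k,v)$. For $N$, \eqref{geometry} gives $\jb{\zeta}^s\jb{v}^j\lesssim\jb{t}^j(\jb{\ell_t}^s+\jb{\zeta-\ell_t}^s)\jb{\zeta-\ell_t}^j$. Apply the second bound of Lemma~\ref{convolution}(i) to the first term, and the first bound to the second term.
\end{proof}

\begin{lemma}[Energy estimate]\label{energy}
Let $s\ge\sigma$, $m\in\{0,2\}$ and $\hbar\in[0,1]$. Let $\phi(t,\cdot)$ be Hermitian, and set $E:=|\ell|\jb{\hbar\ell}^{m/2}|\phi|$. Suppose that $G\in C([0,T];Z^s_m)$ solves $\p_tG=N[\phi S_\hbar]G+R$, with $\norm{E}_{Y^s_t}$ and $\norm{R}_{s,m}$ bounded on $[0,T]$. Then
\[
\norm{G(t)}_{s,m}\le\norm{G(0)}_{s,m}+C\int_0^t\Bigl(\norm{R}_{s,m}+\jb{\tau}^{-1/2}\bigl(\norm{E}_{Y^s_\tau}\norm{G}_{\sigma,m}+\norm{E}_{Y^\sigma_\tau}\norm{G}_{s,m}\bigr)\Bigr)\,d\tau.
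\]
\end{lemma}

\begin{proof}
Write $N=N[\phi S_\hbar]$. For $U\in Z^1_0$, the double integral $\int\overline U\,NU\,d\zeta$ converges absolutely, because $E\in L^1$. The substitution $(\zeta,\ell)\mapsto(\zeta-\ell_t,-\ell)$ fixes $v$, conjugates $\phi$ and changes the sign of $S_\hbar$. The integral therefore equals minus its conjugate, and its real part vanishes.

Let $w:=\min\{\jb{\zeta}^s,n\}$ with $n\ge1$, and $U_\alpha:=w\p_\eta^\alpha G$ for $|\alpha|\le m$. By Lemma~\ref{product}, $\p_tG$ is bounded in $Z^{\sigma-1}_m$. Hence $U_\alpha$ is Lipschitz in time with values in $L^2$, and
\[
\p_tU_\alpha=NU_\alpha+[w,N]\p_\eta^\alpha G+w[\p_\eta^\alpha,N]G+w\p_\eta^\alpha R.
\]
The first term on the right does not contribute to $\frac{d}{dt}\norm{U_\alpha}_{L^2}^2$. For the second, put $\zeta'=\zeta-\ell_t$. The mean value theorem, \eqref{S1} and~\eqref{geometry} give, uniformly in $n$,
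\[
|w(\zeta)-w(\zeta')|\,|\phi S_\hbar|\le\bigl|\jb{\zeta}^s-\jb{\zeta'}^s\bigr|\,\jb{t}\jb{\zeta'}E\lesssim\jb{t}\bigl(\jb{\ell_t}^s\jb{\zeta'}+\jb{\ell_t}\jb{\zeta'}^s\bigr)E.
\]
Lemma~\ref{convolution}(i) with $a=\sigma-1$ then bounds its $L^2$ norm by a multiple of
\[
\jb{t}^{-1/2}\bigl(\norm{E}_{Y^s_t}\norm{G}_{\sigma,m}+\norm{E}_{Y^\sigma_t}\norm{G}_{s,m}\bigr).
\]
The commutator $[\p_\eta^\alpha,N]G$ is a combination of terms $N[\phi\,\p_v^\beta S_\hbar]\p_\eta^{\alpha-\beta}G$ with $\beta\ne0$, and $|\phi\,\p_v^\beta S_\hbar|\le E$ by~\eqref{S1}. The third term thus obeys the same bound, by Lemma~\ref{product} with $j=m=0$ and $a=\sigma$. Integrate the resulting differential inequality for $(\sum_\alpha\norm{U_\alpha}_{L^2}^2)^{1/2}$ and let $n\to\infty$.
\end{proof}

\section{Finite-time semiclassical convergence}\label{finite}

\begin{proposition}[Comparison]\label{comparison}
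Let $\hbar,\hbar'\in[0,1]$, $\mu\in H^{\sigma+3}_2$, and $\jb{k}\jb{\hbar k}|\widehat K(k)|\le\Lambda$ for all $k$. Let $F$ and $F'$ solve~\eqref{main} with parameters $\hbar$ and $\hbar'$, and suppose that
\[
\norm{F}_{C([0,T];Z^\sigma_2)}+\norm{F'}_{C([0,T];Z^{\sigma+3}_2)}\le M.
\]
Then, for some $c=c(\sigma,\Lambda)$ and all $t\in[0,T]$, the difference $D:=F-F'$ satisfies
\[
\norm{D(t)}_{\sigma,2}\le e^{ct(\norm{\mu}_{H^{\sigma+1}_2}+M)}\Bigl(\norm{D(0)}_{\sigma,2}+c|\hbar^2-\hbar'^2|M\bigl(\norm{\mu}_{H^{\sigma+3}_2}+tM\bigr)\Bigr).
\]
In particular, $F=F'$ if $\hbar=\hbar'$ and $F(0)=F'(0)$.
\end{proposition}

\begin{proof}
Subtracting the equations gives $\p_tD=N[\phi S_\hbar]D+R$, where
\[
R=\sum_{j\in\{1,3\}}\bigl(L[b_j]+N[b_j]F'\bigr),\qquad b_1:=(\phi-\phi')S_\hbar,\qquad b_3:=\phi'(S_\hbar-S_{\hbar'}).
\]
By~\eqref{S1} and~\eqref{S3}, each $b_j$ satisfies the hypothesis of Lemma~\ref{product} with $m=2$, exponent $j$, and
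\[
E_1=\Lambda|D(t,\ell_t)|,\qquad E_3=\Lambda|\hbar^2-\hbar'^2|\,|\ell|^2|F'(t,\ell_t)|.
\]
By~\eqref{trace} and $|\ell|\le\jb{\ell_t}/\jb{t}$, their $Y^\sigma_t$ norms are $\lesssim\norm{D}_{\sigma,2}$ and $\lesssim|\hbar^2-\hbar'^2|\jb{t}^{-2}M$, respectively. Hence
\[
\norm{R}_{\sigma,2}\lesssim\bigl(\norm{\mu}_{H^{\sigma+1}_2}+M\bigr)\norm{D}_{\sigma,2}+|\hbar^2-\hbar'^2|M\bigl(\jb{t}^{-2}\norm{\mu}_{H^{\sigma+3}_2}+M\bigr).
\]
Also $\norm{|\ell|\jb{\hbar\ell}\phi}_{Y^\sigma_t}\lesssim M$ by~\eqref{trace}. Lemma~\ref{energy} with $(s,m)=(\sigma,2)$ and Gr\"onwall's inequality conclude the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmfinite}]
In case (a), apply Proposition~\ref{comparison} to $(F,F')=(\widehat g,\widehat{g^\hbar})$, with parameters $(0,\hbar)$ and $\Lambda=[K]_1$. In case (b), apply it to $(F,F')=(\widehat{g^\hbar},\widehat g)$, with parameters $(\hbar,0)$ and $\Lambda=[K]_2$.
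\end{proof}

\section{Phase mixing and scattering for the Hartree equation}\label{mixing}

From now on, $K$ and $\mu$ are as in Theorem~\ref{thmuniform}, $\hbar\in(0,\delta]$, and implicit constants may depend on $\sigma$, $\mu$, $K$ and $\kappa$. Set
\[
r:=\sigma+3>5.
\]
Since $\mu\in H^{r+6}_2$, Sobolev embedding gives $|\widehat\mu(v)|\lesssim\jb{v}^{-r-6}$.

\subsection{The linear response}
The Penrose condition is used only in the next lemma.

\begin{lemma}[Volterra estimate]\label{resolvent}
Fix $k\in\R^3$ and let $A_k(t):=\widehat K(k)S_\hbar(k,tk)\widehat\mu(tk)$. Suppose that $u,\psi\in C([0,T])$ satisfy $u(t)+\int_0^tA_k(t-\tau)u(\tau)\,d\tau=\psi(t)$. Then, for $0\le s\le r+2$,
\[
\jb{k_t}^s|u(t)|\lesssim\jb{k_t}^s|\psi(t)|+\int_0^t\frac{|k|\jb{k}^{-2}}{\jb{(t-\tau)k}^{r+3-s}}\,\jb{k_\tau}^s|\psi(\tau)|\,d\tau.
\]
\end{lemma}

\begin{proof}
Since $A_0=0$, assume $k\ne0$. Set $A(\theta):=|k|^{-1}A_k(\theta/|k|)$ for $\theta\ge0$, so that $|A(\theta)|\lesssim\jb{k}^{-2}\jb{\theta}^{-r-5}$ by~\eqref{S1}. With $n:=\lceil r+3\rceil<r+4$, the $L^1$, $L^2$ and $L^\infty$ norms of $\jb{\theta}^nA$ are all $\lesssim\jb{k}^{-2}$.

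By~\eqref{Penrose}, the Laplace transform $\widetilde A$ satisfies $|1+\widetilde A|\ge\kappa$ on $\operatorname{Re}\lambda\ge0$. Thus $\widetilde A/(1+\widetilde A)$ is holomorphic on $\operatorname{Re}\lambda>0$, with bounded $L^2$ norms on vertical lines. By the Paley--Wiener theorem~\cite[Theorem~19.2]{Rudin}, such a function is the Laplace transform $\widetilde B$ of some $B\in L^2(0,\infty)$. In terms of convolution on the half-line, $B=A-A*B$.

On the imaginary axis, $\widetilde A$ and its first $n$ derivatives are bounded in $L^2\cap L^\infty$, uniformly in $k$ and $\hbar$. By the quotient rule, $\widetilde B$ and its first $n$ derivatives are uniformly bounded in $L^2$, so $\norm{\jb{\theta}^nB}_{L^2}\lesssim1$. The identity $B=A-A*B$ and Cauchy--Schwarz then give $|B(\theta)|\lesssim\jb{k}^{-2}\jb{\theta}^{-n}$.

Put $B_k(t):=|k|B(|k|t)$. Then $B_k+A_k*B_k=A_k$, whence $u=\psi-B_k*\psi$. The claim follows from $\jb{k_t}\lesssim\jb{k_\tau}\jb{(t-\tau)k}$.
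\end{proof}

\subsection{The nonlinear problem}

\begin{proposition}[Uniform-in-$\hbar$ scattering]\label{scattering}
There is $\ep_1=\ep_1(\sigma,\mu,K,\kappa)\in(0,1]$ with the following property. If $\Fin$ is continuous and Hermitian, and
\[
\ep:=\norm{\Fin}_{r+3,2}+\norm{\Fin}_{L^\infty_{r+4}}\le\ep_1,
\]
then~\eqref{main} has a solution $F\in C^1([0,\infty);Z^{r+3}_2)$ with $F(0)=\Fin$, and
\begin{equation}\label{globalbounds}
\norm{F(t)}_{r+1,2}\lesssim\ep,\qquad\norm{\p_tF(t)}_{\sigma,2}\lesssim\ep\jb{t}^{-5/2}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: local existence.}
Let $\mathcal B$ be the real Banach space of continuous Hermitian $F\in Z^{r+3}_2$ for which $\jb{\zeta}^rF$ vanishes at infinity, with norm $\norm{F}_{r+3,2}+\norm{F}_{L^\infty_r}$. It contains $\Fin$, and its $C_c^\infty$ elements are dense. With $\phi=\widehat K(\ell)F(\ell_t)$, the bounds~\eqref{S0} and~\eqref{trace} and Lemma~\ref{product} with $j=0$ give
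\begin{equation}\label{tame}
\norm{L[\phi S_\hbar]}_{r+3,2}+\norm{N[\phi S_\hbar]G}_{r+3,2}\lesssim\hbar^{-1}\bigl(\norm{F}_{r+3,2}(1+\norm{G}_{\sigma,2})+\norm{F}_{\sigma,2}\norm{G}_{r+3,2}\bigr).
\end{equation}
Similarly, $|S_\hbar|\le2/\hbar$, \eqref{geometry} and~\eqref{volume} bound the $L^\infty_r$ norms of the two terms by a multiple of $\hbar^{-1}\norm{F}_{L^\infty_r}(1+\norm{G}_{L^\infty_r})$. For $F,G\in\mathcal B\cap C_c^\infty$, both terms lie in $\mathcal B$ and are continuous in $t$. By density the same holds for all $F,G\in\mathcal B$.

Thus~\eqref{main} is a quadratic ordinary differential equation in $\mathcal B$, and Picard's theorem gives a maximal solution $F\in C^1([0,T_*);\mathcal B)$. By~\eqref{tame} and Gr\"onwall's inequality, $T_*=\infty$ if $\norm{F}_{\sigma,2}+\norm{F}_{L^\infty_r}$ stays bounded.

For $T<T_*$, define
\[
X=X(T):=\sup_{t\le T}\norm{F(t)}_{L^\infty_r}+\sup_{t\le T}\jb{t}^{1/2}\norm{\rho(t)}_{Y^{r+2}_t}.
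\]
By~\eqref{trace} and dominated convergence, $X$ is continuous in $T$, and $X(0)\lesssim\ep$. Steps 2--4 prove, with a constant independent of $\hbar$ and $T$, that
\begin{equation}\label{bootstrap}
X\le1\quad\Longrightarrow\quad X\lesssim\ep+X^2.
\end{equation}
Assume therefore that $X\le1$ and $t\le T$.

\emph{Step 2: energy bounds.}
Let $E:=|\ell|\jb{\hbar\ell}|\phi|$, so that $|\ell||\phi|\le E\lesssim\jb{t}^{-1}\jb{\ell_t}|\rho|$. Then
\begin{equation}\label{field}
\norm{E}_{Y^\sigma_t}\lesssim X\jb{t}^{-5/2},\qquad
\norm{E}_{Y^{r+1}_t}\lesssim X\jb{t}^{-3/2},\qquad
\norm{|\ell|\phi}_{Y^{r+3}_t}\lesssim X\jb{t}^{1/2}.
\end{equation}
The first bound follows from $|\rho|\le X\jb{\ell_t}^{-\sigma-3}$ and~\eqref{volume}. The other two follow from $\norm{\rho}_{Y^{r+2}_t}\le X\jb{t}^{-1/2}$, the last because $|\ell|\jb{\ell_t}|\widehat K(\ell)|\le[K]_2\jb{t}$.

Apply Lemma~\ref{energy} with $R=L[\phi S_\hbar]$, which is estimated by Lemma~\ref{product} with $j=1$. The choices $(s,m)=(r+1,2)$ and $(s,m)=(r+3,0)$ give
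\begin{align*}
\norm{F(t)}_{r+1,2}&\lesssim\ep+X\int_0^t\jb{\tau}^{-3/2}\bigl(1+\norm{F}_{r+1,2}\bigr)\,d\tau,\\
\norm{F(t)}_{r+3,0}&\lesssim\ep+X\int_0^t\Bigl(\jb{\tau}^{1/2}\bigl(1+\norm{F}_{\sigma,0}\bigr)+\jb{\tau}^{-3}\norm{F}_{r+3,0}\Bigr)\,d\tau.
\end{align*}
Gr\"onwall's inequality, applied to each in turn, yields
\begin{equation}\label{energybounds}
\norm{F(t)}_{r+1,2}\lesssim\ep+X,\qquad\norm{F(t)}_{r+3,0}\lesssim(\ep+X)\jb{t}^{3/2}.
\end{equation}

\emph{Step 3: the pointwise bound.}
Write $\mathcal N:=N[\phi S_\hbar]F$ and $\Psi(t):=\Fin+\int_0^t\mathcal N(\tau)\,d\tau$, so that
\begin{equation}\label{duhamel}
F(t)=\Psi(t)+\int_0^tL[\phi S_\hbar](\tau)\,d\tau.
\end{equation}
Evaluating at $\zeta=k_t$ shows that $\rho(\cdot,k)$ solves the equation of Lemma~\ref{resolvent} with source $\psi(t,k):=\Psi(t,k_t)$.

With $\zeta'=\zeta-\ell_\tau$, the bounds~\eqref{S1} and~\eqref{geometry} give
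\[
\jb{\zeta}^r|\mathcal N(\tau,\zeta)|\lesssim\jb{\tau}\int|\ell||\phi(\tau,\ell)|\bigl(\jb{\ell_\tau}^r\jb{\zeta'}+\jb{\zeta'}^{r+1}\bigr)|F(\tau,\zeta')|\,d\ell.
\]
In the first term of the integral, $|\ell||\phi|\jb{\ell_\tau}^r\lesssim X$ and $\jb{\zeta'}|F|\le X\jb{\zeta'}^{-4}$, so this term is $\lesssim X^2\jb{\tau}^{-3}$ by~\eqref{volume}. By Cauchy--Schwarz in $\ell$ and~\eqref{trace}, the second is $\lesssim\norm{E}_{L^2}\norm{F}_{r+1,2}\lesssim X(\ep+X)\jb{\tau}^{-5/2}$. Both remain integrable in $\tau$ after multiplication by $\jb{\tau}$, so $\norm{\Psi(t)}_{L^\infty_r}\lesssim\ep+X^2$.

Now use the elementary bound $\int_\R|k|\jb{\eta-\tau k}^{-2}\,d\tau\le\pi$ twice. First, Lemma~\ref{resolvent} with $s=r$ gives $\jb{k_t}^r|\rho(t,k)|\lesssim\ep+X^2$. Next, \eqref{S1}, \eqref{geometry} and the decay of $\widehat\mu$ give
\[
\jb{\zeta}^r|L[\phi S_\hbar](\tau,\zeta)|\lesssim(\ep+X^2)\,|k|\jb{\eta-\tau k}^{-2}.
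\]
Inserting this into~\eqref{duhamel} yields $\norm{F(t)}_{L^\infty_r}\lesssim\ep+X^2$.

\emph{Step 4: the density bound.}
In $\mathcal N(\tau,k_t)$ one has $v=(t-\tau)k$ and $\zeta'=k_t-\ell_\tau$. By~\eqref{geometry}, both $|v|\le(t-\tau)\jb{t}^{-1}\jb{k_t}$ and $|v|\le\jb{\tau}\jb{\zeta'}$. Use the former when $|\zeta'|\ge|\ell_\tau|$ and the latter otherwise. This gives
\[
\jb{k_t}^{r+2}|v|\lesssim\frac{t-\tau}{\jb{t}}\jb{\zeta'}^{r+3}+\jb{\tau}\jb{\ell_\tau}^{r+2}\jb{\zeta'}.
\]
Apply the first bound of Lemma~\ref{convolution}(ii) to the first term and the second bound to the second term:
\[
\norm{\mathcal N(\tau,k_t)}_{Y^{r+2}_t}\lesssim\frac{\norm{E(\tau)}_{L^2}\norm{F(\tau)}_{r+3,0}}{\jb{t}(t-\tau)^{1/2}}+\frac{\norm{\rho(\tau)}_{Y^{r+2}_\tau}\norm{F(\tau)}_{L^\infty_5}}{\jb{t}^{3/2}\jb{\tau}^{1/2}}
\lesssim\frac{\ep+X^2}{\jb{t}(t-\tau)^{1/2}\jb{\tau}},
\]
where the last inequality uses~\eqref{field}, \eqref{energybounds} and $t-\tau\le\jb{t}$. Moreover, $\int_0^t(t-\tau)^{-1/2}\tau^{-1/2}\,d\tau=\pi$, and $\norm{\Fin(k_t)}_{Y^{r+2}_t}\lesssim\ep\jb{t}^{-3/2}$ by~\eqref{volume}. Hence $\norm{\psi(t)}_{Y^{r+2}_t}\lesssim(\ep+X^2)\jb{t}^{-1}$.

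For $s=r+2$, the kernel in Lemma~\ref{resolvent} is at most $\jb{t-\tau}^{-1}$, since $\jb{k}\jb{(t-\tau)k}\ge|k|\jb{t-\tau}$. Minkowski's inequality therefore gives
\[
\norm{\rho(t)}_{Y^{r+2}_t}\lesssim(\ep+X^2)\Bigl(\frac1{\jb{t}}+\int_0^t\frac{d\tau}{\jb{t-\tau}\jb{\tau}}\Bigr)\lesssim(\ep+X^2)\jb{t}^{-1/2}.
\]
Together with Step 3, this proves~\eqref{bootstrap}.

\emph{Step 5: conclusion.}
For $\ep_1$ small, \eqref{bootstrap} and the continuity of $X$ give $X(T)\lesssim\ep$ for all $T<T_*$. Then~\eqref{energybounds} gives the first bound in~\eqref{globalbounds}, and $T_*=\infty$ by Step 1. Finally, Lemma~\ref{product} with $j=1$ and~\eqref{field} give
\[
\norm{\p_tF}_{\sigma,2}\lesssim\norm{E}_{Y^\sigma_t}\bigl(1+\norm{F}_{\sigma+1,2}\bigr)\lesssim\ep\jb{t}^{-5/2}.\qedhere
\]
\end{proof}

\section{Uniform-in-time semiclassical convergence}\label{uniform}

\begin{proof}[Proof of Theorem~\ref{thmuniform}]
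Implicit constants may now also depend on $C_0$ and $p$.

\emph{Step 1: the Hartree solutions.}
Let $\Fin^\hbar$ be the Fourier transform of $W^\hbar[\Qin]$. It is Hermitian. By the embedding $H^2(\R^3)\subset C_b(\R^3)$, applied in $k$ and in $\eta$, it is continuous and
\[
\norm{\Fin^\hbar}_{\sigma_0,2}+\norm{\Fin^\hbar}_{L^\infty_{\sigma_0}}\lesssim\sum_{|\alpha|\le2}\norm{\p_k^\alpha\Fin^\hbar}_{\sigma_0,2}=\sum_{|\alpha|\le2}\norm{\bm x^\alpha\Qin}_{\mathcal H^{\sigma_0}_2}\le\ep_0.
\]
Since $\sigma_0=r+4$, Proposition~\ref{scattering} applies once $\ep_0$ is small, with a threshold depending only on $\sigma$, $\mu$, $K$ and $\kappa$. It gives global solutions $F^\hbar$, uniformly bounded in $Z^{\sigma+4}_2$. By~\eqref{globalbounds}, each extends to an element of $C([0,\infty];Z^\sigma_2)$, and
\begin{equation}\label{tail}
\norm{F^\hbar(t)-F^\hbar(T)}_{\sigma,2}\lesssim\jb{T}^{-3/2}\qquad(0\le T\le t\le\infty).
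\end{equation}
The value $F^\hbar(\infty)$ is the Fourier transform of $W^\hbar[Q^\hbar_\infty]$ for a unique $Q^\hbar_\infty\in\mathcal H^\sigma_2$, and $P^\hbar(t)\to Q^\hbar_\infty$.

\emph{Step 2: the Cauchy estimate.}
Let $q:=\min\{2,p\}$ and $0<\hbar'\le\hbar\le\delta$. By~\eqref{data}, the data of $F^\hbar$ and $F^{\hbar'}$ differ by at most $2C_0\hbar^p$ in $Z^\sigma_2$. Proposition~\ref{comparison} applies with $M\lesssim1$ on every time interval. Hence, for some $c_1=c_1(\sigma,\mu,K,\kappa)\ge1$,
\[
\norm{F^\hbar(t)-F^{\hbar'}(t)}_{\sigma,2}\lesssim\hbar^qe^{c_1t}\qquad(t\ge0).
\]
Use this bound up to the time $T:=\frac{q}{2c_1}\ln\frac1\hbar$, and~\eqref{tail} for both solutions afterwards. The result is
\begin{equation}\label{cauchy}
\sup_{t\in[0,\infty]}\norm{F^\hbar(t)-F^{\hbar'}(t)}_{\sigma,2}\lesssim\hbar^{q/2}+\jb{T}^{-3/2}\lesssim\Bigl(1+\ln\frac1\hbar\Bigr)^{-3/2}.
\end{equation}

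\emph{Step 3: the Vlasov solution.}
By~\eqref{cauchy}, $F^\hbar$ converges in $C([0,\infty];Z^\sigma_2)$ as $\hbar\to0$. The limit $F$ is Hermitian, and $F(0)=\widehat{\hin}$ by~\eqref{data}. Interpolation with the uniform $Z^{\sigma+4}_2$ bound shows that the convergence also holds in $Z^{\sigma+3}_2$, uniformly in time.

Consider the right-hand side of~\eqref{main} for $F^\hbar$. By~\eqref{S3} and Lemma~\ref{product} with $j=3$, replacing $S_\hbar$ by $S_0$ changes it by $O(\hbar^2)$ in $Z^\sigma_2$. By Lemma~\ref{product} with $j=1$, the resulting expression converges in $Z^\sigma_2$ to the corresponding one for $F$. Both statements are uniform in time, so $F$ solves~\eqref{main} with $\hbar=0$.

Thus $F=\widehat g$, where $g$ is the profile of a global solution of~\eqref{NV}, and $g(t)$ converges in $H^\sigma_2$ as $t\to\infty$. Letting $\hbar'\to0$ in~\eqref{cauchy} gives~\eqref{rate}. Finally, $F$ and $F^\hbar$ are continuous with values in $Z^{\sigma+3}_2$, so both solutions are unique by Proposition~\ref{comparison}.
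\end{proof}

\end{document}
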